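# Transmission eigenvalues of quantum dots: a dimension-free law and the shape of the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum dot with $M$ internal states, coupled at random to two leads with $N$ channels each. Erdős, Krüger and Nemish found the limiting distribution of its transmission eigenvalues for fixed rational $\phi=N/M\le1$, with a complex energy when $\phi\le1/2$. We prove that at every real energy the counting function is within $C\log N$ of its deterministic approximation. The constant does not depend on $M$, on the energy or on the couplings, and the logarithm cannot be improved. The Hamiltonian may be a Wigner matrix or an arbitrary Hermitian matrix. We also classify all singularities of the limiting density for every $\phi>0$ and every energy. A new $(1-\lambda)^{-1/3}$ singularity appears at a critical energy, and for $1/2<\phi<1$ strong coupling splits the spectrum into two bands.

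## 1 Introduction and results

Transport through a chaotic cavity is a classical application of random matrix theory [3]. The cavity, or quantum dot, is modelled by a Hermitian matrix $H\in\mathbb C^{M\times M}$. Two leads are attached through matrices $V_j\in\mathbb C^{M\times N_j}$. With $\Gamma_j=V_jV_j^*$ and $\Gamma=\Gamma_1+\Gamma_2$, the transmission block of the scattering matrix at energy $w$ is
$$T=-2\mathrm i\,V_2^*(w-H+\mathrm i\Gamma)^{-1}V_1 .$$
The eigenvalues $\lambda_i\in[0,1]$ of $TT^*$ determine the conductance and the shot noise. In the physical situation $w=E$ is real and $N_1=N_2=N$ satisfies $1\ll N\ll M$. For ideal leads the predicted density is then the arcsine law [3].

Erdős, Krüger and Nemish [10] studied this model for a Wigner matrix $H$ and couplings with independent entries. They proved convergence to a deterministic law for fixed rational $\phi=N/M\le1$, assuming $\Im w>0$ if $\phi\le1/2$. The physical regime is thus reached through three successive limits: $M\to\infty$, then $\Im w\to0$, then $\phi\to0$. For $\phi\le1$ they also found the singularity of the density at $0$, and the singularity at $1$ when $|E|$ is below a threshold $E_*$.

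Collins, Mai, Miyagawa, Parraud and Yin [8] later proved weak convergence, without a rate, for rational expressions with unbounded inverses. The general local law in [10] has errors $M^\varepsilon$ and assumes stability of the Dyson equation. For noncomposite polynomials, Guionnet, Huang and Wang [12] established stability and bulk universality outside finitely many energies. These results concern a fixed expression, hence a fixed ratio $\phi$. For a single Wigner matrix, the rigidity estimates of [11] were sharpened to order $\log M$ in [6] (pointwise) and [5] (uniformly in the bulk). Even an error $\log M$ gives no information about a dot with $N\ll\log M$ channels.

We prove a law whose error is controlled by the number of channels alone. It holds for all dimensions, real energies and couplings, and it needs no stability assumption. We then describe the limiting density in the whole parameter range.

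### 1.1 Model and main theorems

Put $n=N_1+N_2$ and $n_*=2+\min(n,M)$. Let $(V_1,V_2)=W\operatorname{diag}(\sqrt{\gamma_1},\dots,\sqrt{\gamma_n})$, where $W\in\mathbb C^{M\times n}$ and the couplings $\gamma_a>0$ are arbitrary. We use two assumptions.

* **(W)** The entries $X$ of $\sqrt M\,W$ are independent, real or complex, with $\mathbb EX=0$, $\mathbb E|X|^2=1$ and $\mathbb E\exp(|X|^2/Q^2)\le2$.
* **(H)** $H$ is independent of $W$. The entries of $\sqrt M\,H$ on and above the diagonal are independent and satisfy the same conditions.

At a real energy, $T$ is defined as the limit from $\mathbb C_+$, which always exists (Lemma 2.1). Set $\mathcal N(\lambda)=\#\{i:\lambda_i>\lambda\}$.

To define the deterministic approximation, let $h,p_1,\dots,p_n$ be free self-adjoint elements of a tracial von Neumann algebra $(\mathcal A,\tau)$. Here $h$ has a compactly supported law $\mu$, and each $p_a$ is free Poisson with $k$-th free cumulant $M^{k-1}$. Put $\boldsymbol\Gamma_j=M^{-1}\sum_{a\in\text{lead }j}\gamma_ap_a$ and
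$$\mathbf t=2\boldsymbol\Gamma_2^{1/2}(w-h+\mathrm i\boldsymbol\Gamma_1+\mathrm i\boldsymbol\Gamma_2)^{-1}\boldsymbol\Gamma_1^{1/2},\qquad \mathcal N_\mu(\lambda)=M\tau\big(1_{(\lambda,\infty)}(\mathbf t^*\mathbf t)\big).$$
We write $\mu_H$ for the empirical spectral measure of $H$ and $\mu_{\rm sc}$ for the semicircle law.

**Theorem 1.1 (Arbitrary Hamiltonian).** *Assume (W). There is $C=C(Q)$ such that for all dimensions and couplings, every deterministic Hermitian $H$, every $w\in\mathbb C_+\cup\mathbb R$ and every $s\ge1$,*
$$\mathbb P\Big(\sup_{\lambda\ge0}|\mathcal N(\lambda)-\mathcal N_{\mu_H}(\lambda)|>C(s+\log n_*)\Big)\le e^{-s}.$$

**Theorem 1.2 (Wigner Hamiltonian).**

*(i) Assume (W) and (H). There is $C=C(Q)$ such that for all dimensions and couplings, every $w=E\in\mathbb R$ and every $s\ge1$,*
$$\mathbb P\Big(\sup_{\lambda\ge0}|\mathcal N(\lambda)-\mathcal N_{\mu_{\rm sc}}(\lambda)|>C(s+\log n_*)\Big)\le e^{-s}.$$
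*The statement is false if $\log n_*$ is replaced by a function that is $o(\log n_*)$.*

*(ii) Suppose that the subgaussian bounds are replaced by uniform bounds on all moments, as in [10]. Then for $w\in\mathbb C_+\cup\mathbb R$ and $\varepsilon,D>0$, the supremum is at most $(M+n)^\varepsilon$ with probability at least $1-C_{\varepsilon,D}(M+n)^{-D}$.*

Now let $N_1=N_2=N$, $\gamma_a=\gamma$, $\mu=\mu_{\rm sc}$ and $w=E$. Then $\boldsymbol\Gamma_j=\gamma P_j$, where $P_j$ is free Poisson of rate $\phi=N/M$. This makes sense for every real $\phi>0$. Define a probability measure $\rho_{E,\phi}$ on $[0,1]$ by
$$\phi\,\rho_{E,\phi}((\lambda,1])=\tau\big(1_{(\lambda,\infty)}(\mathbf t^*\mathbf t)\big).$$
For $\phi\le1$ this is the measure of [10], which is the limit as $w\to E$ of the law of the same free expression. By Theorem 1.2(i), its Kolmogorov distance from the empirical distribution is $O(N^{-1}\log N)$, whatever $M$ is.

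**Theorem 1.3 (Shape of the density).** *Let $\phi,\gamma>0$, $E\in\mathbb R$ and $\rho=\rho_{E,\phi}$. Let $p_*$ be the positive root of $(1-p)(p+\gamma^{-2})=2\phi p$, and put $E_*=2\sqrt{p_*}$. Below, $c$ denotes positive constants depending on the parameters.*

*(i) We have $\rho=(1-1/\phi)_+\delta_0+\rho(\lambda)\,d\lambda$. The density is continuous on $(0,1)$ and real analytic on $\mathcal B=\{\lambda\in(0,1):\rho(\lambda)>0\}$. Each boundary point $\lambda_0\in(0,1)$ of $\mathcal B$ is an edge or a cusp. At an edge, $\rho(\lambda)\sim c|\lambda-\lambda_0|^{1/2}$ on one side and $\rho=0$ on the other. At a cusp, $\rho(\lambda)\sim c|\lambda-\lambda_0|^{1/3}$ on both sides.*

*(ii) If $\phi\notin(1/2,1)$, then $\mathcal B$ is an interval. If $\phi\in(1/2,1)$, it consists of one or two intervals, and in the second case the upper one has mass exactly $2-1/\phi$. For each such $\phi$ and each $E$, there are two intervals separated by a gap once $\gamma$ is large enough.*

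*(iii) As $\lambda\uparrow1$,*
$$\rho(\lambda)\sim\frac{4\gamma\sqrt{E_*^2-E^2}}{\pi(4+\gamma^2E_*^2)}\,(1-\lambda)^{-1/2}\ \text{ if }|E|<E_*,\qquad \rho(\lambda)\sim c\,(1-\lambda)^{-1/3}\ \text{ if }|E|=E_* .$$
*If $|E|>E_*$, the density vanishes near $1$.*

*(iv) As $\lambda\downarrow0$,*
$$\rho(\lambda)\sim c\,\lambda^{-1/2}\ \text{ if }\phi<1,\qquad \rho(\lambda)\sim\frac{\sqrt3}{2\pi}\Big(\frac{1+E^2}{4\gamma^2}\Big)^{1/3}\lambda^{-2/3}\ \text{ if }\phi=1 .$$
*If $\phi>1$, the density vanishes near $0$.*

**Remark 1.4.** For $\phi\le1$, absolute continuity and the exponents $-1/2$ and $-2/3$ are due to [10]. The constant printed there for $\phi=1$ lacks the factor $\sqrt3/2$. The gap for $|E|>E_*$ and the presence of an atom for $\phi>1$ are mentioned in [10] without a detailed analysis. The edge–cusp alternative is familiar from [1]. The splitting in (ii) resembles the splitting of the resonances at strong coupling [15].

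**Remark 1.5.** The logarithm in Theorem 1.2(i) is optimal for a bound that is uniform in the parameters. We do not prove a matching lower bound for each fixed $\phi$, and we do not determine the best constant.

*Structure of the proofs.* Section 2 expresses $\mathcal N(\lambda)$ as the signature of a $2\times2$ block matrix, a device close to Nazarov's generating function [17]. It derives the upper bounds from two estimates proved in the appendices. Section 3 proves Theorem 1.3. Section 4 treats the limit $\phi\to0$ and the optimality claim.

In the appendices we expose one column at a time and move the spectral parameter along a characteristic. This is a discrete form of the method of [14, 19], related also to the barrier method of [2]. A contraction property of the kind used in [13] replaces the stability analysis.

## 2 Proof of Theorems 1.1 and 1.2

We write $\operatorname{tr}$ for the trace on $\mathbb C^{2\times2}$ and $\sigma_j$ for the Pauli matrices. The symbol $\operatorname{Tr}$ is the usual trace on matrices and $M\tau$ on $\mathcal A$, extended to block operators. The partial trace $\langle\cdot\rangle=\mathrm{id}\otimes\operatorname{Tr}$ takes values in $\mathbb C^{2\times2}$. We put $\operatorname{sig}X=\operatorname{Tr}\operatorname{sgn}X$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Logarithms are principal unless stated otherwise.

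As in [8], we use the $*$-algebra of operators affiliated with $\mathcal A$. There injective elements are invertible, sums, products and inverses are continuous in measure, and Sylvester's law of inertia holds.

### 2.1 Linearization and the Dyson equation

Let $x_a$ be the columns of $\sqrt M\,W$. Define
$$L_u=\begin{pmatrix}2u\Gamma_1&w-H+\mathrm i\Gamma\\ \bar w-H-\mathrm i\Gamma&2u\Gamma_2\end{pmatrix}=A(H)+\sum_{a=1}^nB_a\otimes x_ax_a^*,\qquad A(x)=\begin{pmatrix}0&w-x\\ \bar w-x&0\end{pmatrix}.$$
Here $B_a=\frac{\gamma_a}M\left(\begin{smallmatrix}2u&\mathrm i\\-\mathrm i&0\end{smallmatrix}\right)$ in the first lead and $B_a=\frac{\gamma_a}M\left(\begin{smallmatrix}0&\mathrm i\\-\mathrm i&2u\end{smallmatrix}\right)$ in the second. The free counterpart is $\mathbf L_u=A(h)+\sum_aB_a\otimes p_a$.

**Lemma 2.1.** *(a) $T$ and $\mathbf t$ are contractions. They extend continuously, in measure, to $w\in\mathbb C_+\cup\mathbb R$.*

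*(b) If $w$ is not an eigenvalue of $H$ and $u=\lambda^{-1/2}$, then*
$$\operatorname{sig}L_u=\mathcal N(\lambda)+\mathcal N(\lambda-),\qquad\dim\ker L_u=\mathcal N(\lambda-)-\mathcal N(\lambda).$$
*The same holds for $h$, $\mathbf L_u$ and $\mathcal N_\mu$, with dimensions measured by $\operatorname{Tr}$.*

*Proof.* Both models are treated alike. Put $G=(w-H+\mathrm i\Gamma)^{-1}$ and $t=2\Gamma_2^{1/2}G\Gamma_1^{1/2}$. Then $t$ and $T$ have the same nonzero singular values.

If $VV^*=\Gamma$ and $S=1-2\mathrm iV^*GV$, then $1-S^*S=4(\Im w)V^*G^*GV\ge0$. So the blocks of $S$ are contractions. The kernel of $E-H+\mathrm i\Gamma$ is $\ker(E-H)\cap\ker\Gamma$. It reduces $H$, and both $\Gamma_j$ vanish on it. On its complement the operator is injective, so its inverse is continuous at $w=E$. This proves (a).

For (b), write $L_u=L_0+uU^2$ with $U=\sqrt2\operatorname{diag}(\Gamma_1^{1/2},\Gamma_2^{1/2})$. Then $\mathcal T:=UL_0^{-1}U=\left(\begin{smallmatrix}0&t^*\\t&0\end{smallmatrix}\right)$. The two Schur complements of $\left(\begin{smallmatrix}L_0&U\\U&-\sqrt\lambda\end{smallmatrix}\right)$ show that $L_u\oplus(-\sqrt\lambda)$ is congruent to $L_0\oplus(-\sqrt\lambda-\mathcal T)$. Now $L_0$ is injective, and the spectral distributions of $L_0$ and $\mathcal T$ are symmetric. This gives both formulas. ∎

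Let $\ell_a(g)$ be the branch of $\log\det(1+B_ag)$ on $\{\Im g>0\}$ that vanishes as $g\to0$.

**Lemma 2.2.** *Let $\mathbf L=A+\sum_aB_a\otimes p_a$, where $A$ is self-adjoint with entries that are functions of $h$, and the $B_a$ are Hermitian and invertible. For $z\in\mathbb C^{2\times2}$ with $\Im z>0$, put $g=\langle(\mathbf L-z)^{-1}\rangle$. Then*
$$g=\langle(A-\omega)^{-1}\rangle,\qquad\omega=z-\sum_a\theta_a,\qquad\theta_a=(B_a^{-1}+g)^{-1},\tag{2.1}$$
$$\Phi(z):=\operatorname{Tr}\log(\mathbf L-z)=\operatorname{Tr}\log(A-\omega)+\operatorname{tr}g(\omega-z)+\sum_a\ell_a(g).\tag{2.2}$$
*The right side of (2.2) is stationary in $(g,\omega)$.*

*Proof.* The summands of $\mathbf L$ are free over $\mathbb C^{2\times2}$, and the $R$-transform of $B\otimes p_a$ is $b\mapsto(B^{-1}-Mb)^{-1}$. Additivity of the $R$-transform [16, Chapters 9–10] gives (2.1) for small $\|z^{-1}\|$. Since $\Im\omega\ge\Im z$, it extends by analyticity. Equations (2.1) are exactly the stationarity conditions. Hence both sides of (2.2) have differential $-\operatorname{tr}(g\,dz)$. Their difference tends to zero as $z\to\mathrm i\infty$. ∎

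### 2.2 Proof of Theorem 1.1

The uniform distance between distribution functions is lower semicontinuous under weak convergence. By Lemma 2.1(a) and Fatou's lemma, it suffices to treat a dense set of energies. So let $w$ not be an eigenvalue of $H$.

For all but countably many $\lambda>0$, Lemma 2.1(b) and Proposition A.1 give $|\mathcal N(\lambda)-\mathcal N_{\mu_H}(\lambda)|\le C(s+\log n_*)$ with probability at least $1-e^{-s}$. Given finitely many such $\lambda$, keep only the smallest and the largest in each level set of $\lfloor\mathcal N_{\mu_H}\rfloor$. At most $2n_*$ points remain, and by monotonicity they control the others up to an error $1$. Take a union bound with $s+\log(2n_*)$ in place of $s$, and let the finite set increase to a dense set. ∎

### 2.3 Dependence on the spectrum of $H$

Part (a) below is an analogue of the contraction of the Kolmogorov distance under free convolution [4]. Part (b) shows that essentially only the $O(n)$ eigenvalues nearest to $E$ matter.

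**Lemma 2.3.** *Let $\mu_0,\mu_1$ have no atom at $w$, and put $\mathcal D(x)=M(\mu_1-\mu_0)((-\infty,x])$.*

*(a) We have $\sup|\mathcal N_{\mu_1}-\mathcal N_{\mu_0}|\le2\sup|\mathcal D|$.*

*(b) Let $w=E$, let $I_x$ be the half-open interval between $E$ and $x$, and let $s\ge1$. Suppose that*
$$|\mathcal D(x)-\mathcal D(E)|\le C_0\big(s+\log(2+M\mu_0(I_x))\big)\quad\text{for all }x.\tag{2.3}$$
*Then $\sup|\mathcal N_{\mu_1}-\mathcal N_{\mu_0}|\le C(s+\log n)$, where $C$ depends only on $C_0$.*

*Proof.* Let $\mu_\vartheta=(1-\vartheta)\mu_0+\vartheta\mu_1$ and $z=\mathrm i\eta$. Stationarity in (2.2) gives
$$\Phi_1(z)-\Phi_0(z)=\int_0^1d\vartheta\int\operatorname{tr}\log(A(x)-\omega_\vartheta)\,d\mathcal D(x).\tag{2.4}$$
Indeed, for large scalar $z$ the functions $g$ and $\omega$ are smooth in $\vartheta$ by their series expansions, and both sides are analytic in $z\in\mathbb C_+$. By Lemma 2.1(b), for almost every $\lambda$ the imaginary part of the left side tends to $\pi(\mathcal N_{\mu_1}-\mathcal N_{\mu_0})(\lambda)$ as $\eta\downarrow0$.

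The quadratic polynomial $\det(A(x)-\omega_\vartheta)$ has two nonreal roots $\zeta$. The function $\Im\operatorname{tr}\log(A(x)-\omega_\vartheta)$ has derivative $\sum_\zeta\Im(x-\zeta)^{-1}$ and equal limits at $\pm\infty$. Integrate by parts. For any constant $D_0$, the imaginary part of the inner integral in (2.4) is bounded in modulus by
$$\sum_\zeta\int|\mathcal D(x)-D_0|\,\frac{|\Im\zeta|}{|x-\zeta|^2}\,dx.\tag{2.5}$$
Taking $D_0=0$ proves (a).

For (b), put $v=\Im g$. By Lemma 2.1(b) and Fubini's theorem, $\mathbf L_u$ is injective for almost every $(\lambda,\vartheta)$. For these values $\eta\|v\|\to0$. By Cauchy–Schwarz,
$$(\omega-z)^*v(\omega-z)\le n\sum_a\theta_a^*v\theta_a\le n\,\Im\omega .$$
Also $z^*vz\le\eta\|v\|\Im\omega$. Hence $\omega^*v\omega\le3n\,\Im\omega$ for small $\eta$.

Let $G(x)=(A(x)-\omega)^{-1}$. By (2.1), $M\int G^*(\Im\omega)G\,d\mu_\vartheta=v$. The eigenvalues of $\omega G(x)$ are $(E-\zeta)/(\zeta-x)$. Therefore
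$$M\int\frac{|E-\zeta|^2}{|x-\zeta|^2}\,d\mu_\vartheta(x)\le M\int\|v^{1/2}\omega G(x)v^{-1/2}\|_2^2\,d\mu_\vartheta(x)\le6n .$$
With $R(x)=1+|x-E|/|E-\zeta|$, this gives $M\mu_\vartheta(I_x)\le6nR(x)^2$. By (2.3), $M\mu_0(I_x)\le C(n+s)R(x)^2$. Using (2.3) again,
$$|\mathcal D(x)-\mathcal D(E)|\le C(s+\log n+\log R(x)).$$
The integral of $\log R$ against the Poisson kernel at $\zeta$ is bounded by an absolute constant. Take $D_0=\mathcal D(E)$ in (2.5). Since (2.5) is bounded uniformly in $\vartheta$ and $\eta$, Fatou's lemma completes the proof. ∎

### 2.4 Proof of the upper bounds in Theorem 1.2

As in Section 2.2, we may assume that $w$ is almost surely not an eigenvalue of $H$. Apply Theorem 1.1 conditionally on $H$, and then Lemma 2.3 with $\mu_0=\mu_{\rm sc}$ and $\mu_1=\mu_H$.

(i) If $M\le n$, use Lemma 2.3(a) and Proposition B.1(i). Otherwise choose, on each side of $E$, points $x$ at which $M\mu_{\rm sc}(I_x)=1,2,\dots$, and add $x=\pm\infty$. Apply Proposition B.1(ii) to each $I_x$ with parameter $C+s+2\log(3+M\mu_{\rm sc}(I_x))$. The failure probabilities sum to at most $e^{-s}$. Monotonicity between these points gives (2.3), so Lemma 2.3(b) applies.

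(ii) Fix $\delta>0$. For each normalized entry $X$, choose an event of probability $(M+n)^{-D-2}$ that contains $\{|X|>(M+n)^\delta\}$. This can be done independently for all entries on an enlarged probability space. On this event, replace $X$ by its conditional mean plus its conditional standard deviation times an independent sign. The mean and variance are unchanged. By Hölder's inequality the new variable is bounded by $2(M+n)^\delta$ when $M+n$ is large.

With probability at least $1-(M+n)^{-D}$ no entry is changed. The constants in Theorem 1.1 and Proposition B.1(i) are polynomial in $Q$ (see Appendix A). Use Lemma 2.3(a) and take $\delta$ small. ∎

## 3 Proof of Theorem 1.3

In this section traces are normalized. In Lemma 2.2 this means $M=1$, with weight $\phi$ for each lead.

### 3.1 The Dyson equation for identical leads

Consider the system
$$\frac1{g_1}+g_1+\frac{2\phi(g_2+\xi)}r=E,\qquad\frac1{g_2}+g_2+\frac{2\phi(g_1+\xi)}r=-E,\qquad r=\gamma^{-2}-g_1g_2-\xi(g_1+g_2).\tag{3.1}$$

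**Lemma 3.1.** *For $\xi\in\mathbb C_+$, the system (3.1) has exactly one solution in $\mathbb C_+^2$. It is an analytic and algebraic function of $\xi$, and*
$$F:=\frac{g_1+g_2}r=\int\frac{\gamma^2\xi\lambda}{1-(1+\gamma^2\xi^2)\lambda}\,\rho(d\lambda).\tag{3.2}$$

*Proof.* Let $u^2=1+\gamma^2\xi^2$ and $B_\pm^{-1}=\xi\pm\gamma^{-1}u\sigma_1$. The eigenvalues of these normal matrices have product $-\gamma^{-2}$ and sum $2\xi$. Hence $\Im B_\pm^{-1}>0$. Put $\theta=(B_+^{-1}+\operatorname{diag}(g_1,g_2))^{-1}$. Then $r=-\det\theta^{-1}$, and (3.1) reads
$$2\phi\,g_j\theta_{jj}=1+g_j^2\mp Eg_j\qquad(j=1,2).\tag{3.3}$$
Divide by $g_j$ and take imaginary parts. With $v_j=\Im g_j$ we obtain
$$v_j>|g_j|^2\Big(v_j+2\phi\sum_k|\theta_{jk}|^2v_k\Big),\qquad\text{hence}\qquad|g_j|^2(1+2\phi|\theta_{jj}|^2)<1.\tag{3.4}$$
The difference $\Delta$ of two solutions $g,g'$ satisfies
$$\Delta_j=g_jg_j'\Big(\Delta_j+2\phi\sum_k\theta_{jk}\theta'_{jk}\Delta_k\Big).\tag{3.5}$$
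Choose $j$ maximizing $|\Delta_j|/\sqrt{v_jv_j'}$. Cauchy–Schwarz and (3.4) give $\Delta=0$. With $g'=g$, the same argument shows that the Jacobian is nonsingular. Thus a solution is unique, analytic and algebraic.

For existence, replace $P_j$ by $P_j+\eta$ in $\mathbf t$ and $\mathbf L_u$, and call the results $\mathbf t_\eta$ and $\mathbf L_u^\eta$. Then $\|\mathbf t_\eta\|\le1$, and $\mathbf t_\eta\to\mathbf t$ in measure as $\eta\downarrow0$. Put
$$\mathbf L'=\sigma_3\otimes(E-h)+B_+\otimes P_1+B_-\otimes P_2,\qquad z=2\gamma^2\xi\eta .$$
Both $\sigma_1\mathbf L_u^\eta$ and $\sigma_3(\mathbf L'-z)$ have the form $1\otimes(E-h)+\sum_jQ_j\otimes(P_j+\eta)$, where
$$\operatorname{tr}Q_j=0,\qquad Q_j^2=-\gamma^2,\qquad\operatorname{tr}Q_1Q_2=\gamma^2(4u^2-2).$$
For $u^2\ne0,1$ these relations determine $(Q_1,Q_2)$ up to simultaneous similarity. So the two operators have the same Fuglede–Kadison determinant. The Schur complements in Lemma 2.1 now give
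$$\Re\operatorname{Tr}\log(\mathbf L'-z)=\tau\log|1-u^2\mathbf t_\eta^*\mathbf t_\eta|+C_\eta,\tag{3.6}$$
with $C_\eta$ independent of $\xi$.

Lemma 2.2 holds for $\mathbf L'$ with the same proof, because $\Im B_\pm<0$. Conjugation by $\sigma_3$ exchanges $P_1$ and $P_2$, so $g$ is diagonal. By the semicircle equation, (2.1) becomes (3.1) with $z$ added to both left sides. We have $|g_j|\le1$. Also $\theta$ is bounded and $-\Im\theta$ is bounded below, since $\Im B_+^{-1}>0$. Thus $g$ stays in a compact subset of $\mathbb C_+^2$ as $\eta\downarrow0$, and its limit solves (3.1).

Both sides of (3.6) are real parts of analytic functions of $\xi$. Differentiate these functions, using stationarity and $\det(1+B_\pm g)=\gamma^2r$. This gives
$$\phi\,\frac{g_1+g_2}r+\gamma^2\eta(g_1+g_2)=\gamma^2\xi\,\tau\Big(\frac{\mathbf t_\eta^*\mathbf t_\eta}{1-u^2\mathbf t_\eta^*\mathbf t_\eta}\Big).$$
Letting $\eta\downarrow0$ proves (3.2). ∎

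### 3.2 Boundedness and regularity away from $0$ and $1$

Let $\xi$ approach a point of $(0,\infty)$, and suppose that $r\to0$. Then $(g_1+\xi)(g_2+\xi)$ has a nonzero limit, so both $\theta_{jj}$ diverge. By (3.4) both $g_j$ tend to zero. Hence $r\to\gamma^{-2}$, a contradiction.

Thus $1/r$, $\theta$, $g_j$ and $1/g_j$ are locally bounded. Being algebraic, they extend continuously to $(0,\infty)$, where (3.4) holds with weak inequalities. Stieltjes inversion in (3.2) shows that on $(0,1)$ the measure $\rho$ has the continuous density
$$\rho(\lambda)=\frac{\xi\,\Im F(\xi)}{\pi\lambda(1-\lambda)},\qquad\gamma\xi=\sqrt{\frac{1-\lambda}\lambda}.\tag{3.7}$$

Fix $\xi>0$. Since $\theta_{12}\ne0$, (3.4) shows that $v_1,v_2$ are both positive or both zero. Suppose they are positive. Then
$$\frac1F+\xi=\frac{\gamma^{-2}}{g_1+g_2}-\frac1{g_1^{-1}+g_2^{-1}}$$
has negative imaginary part, so $\rho(\lambda)>0$. A nonzero solution of (3.5) with $g'=g$ would give $|1-g_j^2|\le1-|g_j|^2$ at the maximizing index. This is impossible for nonreal $g_j$. Hence $g$ is analytic there. We conclude that $\rho$ is analytic on $\mathcal B$, and that $\rho(\lambda)=0$ exactly when $g$ is real.

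The system (3.1) says $\nabla_g\Psi=0$, where
$$\Psi=-\log(-g_1g_2)-\tfrac12(g_1^2+g_2^2)+E(g_1-g_2)+2\phi\log r,\qquad\partial_\xi\Psi=-2\phi F .$$
The Hessian $\mathcal S$ of $\Psi$ has entries $\mathcal S_{jj}=g_j^{-2}-1-2\phi\theta_{jj}^2$ and $\mathcal S_{12}=-2\phi\theta_{12}^2$. The linearized system is
$$\mathcal S\,dg=2\phi\,\nabla_gF\,d\xi,\qquad\nabla_gF=r^{-2}(\gamma^{-2}+g_2^2,\ \gamma^{-2}+g_1^2).\tag{3.8}$$

Let $\xi_0$ correspond to a boundary point of $\mathcal B$ in $(0,1)$. Then $g$ is real. Moreover $\mathcal S$ is singular, since otherwise $g$ would stay real nearby. As $\mathcal S_{jj}\ge0>\mathcal S_{12}$, the kernel is spanned by a vector $\mathbf n$ with positive entries, and $\mathbf n\cdot\nabla_gF>0$. By (3.8), the nearby solutions form a smooth analytic curve with real Taylor coefficients,
$$g=g(\xi_0)+\zeta\mathbf n+O(\zeta^2),\qquad\xi=\xi_0+\alpha\zeta^k+O(\zeta^{k+1}),\qquad\alpha\ne0,\ k\ge2 .$$
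Here $\xi$ is not constant, because the curve contains the solution of Lemma 3.1. On the curve, $g\in\mathbb C_+^2$ exactly when $\Im\zeta>0$. By uniqueness, each nearby $\xi\in\mathbb C_+$ has exactly one preimage with $\Im\zeta>0$. This forces $k=2$, or $k=3$ with $\alpha<0$. Since $\Im F\sim(\mathbf n\cdot\nabla_gF)\Im\zeta$, these cases are an edge and a cusp. This proves (i), except for the masses at $0$ and $1$, which are found in Section 3.4.

### 3.3 The number of bands

By (3.2), $\Psi$ and $\phi\int\log(1-(1+\gamma^2\xi^2)\lambda)\,\rho(d\lambda)$ have the same derivative in $\xi$. Both are real on the imaginary axis, where $g_2=-\bar g_1$ by uniqueness. The numbers $-g_1g_2$ and $r=\det(-\mathrm i\theta^{-1})$ are products of two numbers with positive real part. So their principal logarithms are analytic on $\mathbb C_+$. Taking imaginary parts at a zero $\lambda$ of the density, we find
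$$\phi\,\rho((\lambda,1])=k-2\phi l,\qquad k=\tfrac1\pi\arg(-g_1g_2),\quad l=\tfrac1\pi\arg r,\quad k,l\in\{-1,0,1\}.\tag{3.9}$$

Suppose that $\mathcal B$ has points on both sides of $\lambda$. Then the left side of (3.9) lies in $(0,\min(\phi,1))$. So $k\ne0$, which means $g_1g_2>0$. For one index $j$ the right side of (3.3) then exceeds $1$. On the other hand, $2\phi(g_j\theta_{jj})^2\le1$ by (3.4). Hence $2\phi>1$. The only remaining possibility in (3.9) is the value $2\phi-1$, and it requires $\phi<1$. Three components of $\mathcal B$ would produce two different values, so there are at most two.

Now fix $\phi\in(1/2,1)$ and $E$. Substitute $g_j=h_j/\gamma$ and $\xi=x/\gamma$ in (3.1), and divide by $\gamma$. The limiting system as $\gamma\to\infty$ has the real solutions
$$h_1=h_2=h,\qquad x=\frac{1+(2\phi-1)h^2}{2(1-\phi)h}.$$
Take $h>(2\phi-1)^{-1/2}$, so that $dx/dh>0$. By (3.8), the rescaled Hessian has positive row sums. Its off-diagonal entry is negative, so it has an inverse with positive entries.

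By the implicit function theorem, a real solution therefore persists on an interval of $x$ for all large $\gamma$, with $dg_j/d\xi>0$. It enters $\mathbb C_+^2$ when $\xi$ enters $\mathbb C_+$, so it is the solution of Lemma 3.1. Thus $\rho$ vanishes on an interval. There $g_j>0$, so $k=-1$, and (3.9) gives mass $2-1/\phi\in(0,1)$ above the gap. There is no atom at $0$ or $1$ by Section 3.4. This proves (ii).

### 3.4 Singularities at $0$ and $1$

On the axis $\xi=\mathrm iy$, write $g_1=a+\mathrm ib$, $g_2=-a+\mathrm ib$ and $p=a^2+b^2$. Then (3.1) becomes
$$a(2+\kappa)=E,\qquad b\kappa r=2\phi y,\qquad\kappa:=\frac1p-1-\frac{2\phi}r,\qquad r=\gamma^{-2}+p+2by,\tag{3.10}$$
and $F(\mathrm iy)=2\mathrm ib/r$. The functions $a,b$ are bounded and algebraic, so they have limits as $y\to0$ and as $y\to\infty$. By Puiseux's theorem, asymptotics of $F$ on this axis extend to the closed half-plane.

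**The point $\lambda=1$.** Let $y\to0$. The limit of $p$ is positive. Otherwise $\kappa\sim1/p$ and $|a|+b=O(p)$, which is absurd. Put $\psi(p)=1/p-1-2\phi/(p+\gamma^{-2})$. This function is positive exactly for $p<p_*$, and $\kappa=\psi(p)+O(by)$. There are two cases.

* If $\kappa\to0$, then $p\to p_*$, $a\to E/2$ and $b\to\frac12\sqrt{E_*^2-E^2}$. In particular $|E|\le E_*$.
* If $\lim\kappa>0$, then $b\to0$. In the limit, $|a|<\sqrt{p_*}$ and $|E|=\mathcal E(|a|)$, where $\mathcal E(a)=a(2+\psi(a^2))$. Differentiation gives $\mathcal E'(a)<-\psi(a^2)<0$ on $(0,\sqrt{p_*})$. Hence $|E|>E_*$.

In both cases $F$ is bounded, so there is no atom at $1$. For $|E|<E_*$, (3.7) gives the formula in (iii).

For $|E|>E_*$, put $b=y\hat b$. The system is analytic in $(a,\hat b,y^2)$, and it is nondegenerate at $y=0$ because $\mathcal E'\ne0$ and $\kappa\ne0$. So $F(\xi)/\xi$ is a real power series in $\xi^2$, and $\rho$ vanishes near $1$.

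For $|E|=E_*$, both $b$ and $\kappa$ tend to zero. We have $p-p_*=b^2-p_*\kappa+O(\kappa^2)$ and $by=O(b^2\kappa)$. With $\delta=-\psi'(p_*)$, this gives
$$(\delta p_*-1)\kappa=\delta b^2+o(\kappa+b^2),\qquad\delta p_*-1=\frac{2\phi\gamma^{-2}}{(p_*+\gamma^{-2})^2}>0 .$$
So $\kappa\asymp b^2$ and $b\asymp y^{1/3}$. Therefore $F(\xi)\sim\mathrm ic(-\mathrm i\xi)^{1/3}$, and (3.7) gives the exponent $-1/3$.

**The point $\lambda=0$.** Let $y\to\infty$. By (3.2) and (3.10),
$$-\xi F=\frac{b^2\kappa}\phi=1-\frac{\gamma^{-2}+p}r\ \longrightarrow\ \rho((0,1])>0.\tag{3.11}$$
If $\lim b>0$, then $r\asymp y$, so $\rho((0,1])=1$ and $\phi=\lim b^2\kappa<1$. If $b\to0$, then $\kappa\asymp b^{-2}$ and $a=O(b^2)$. In that case $b^2\kappa\to1$, so $\rho((0,1])=1/\phi$ and $\phi\ge1$. This identifies the atom.

For $\phi<1$, (3.11) gives $1+\xi F\sim c/y$, and hence $\rho(\lambda)\sim c\lambda^{-1/2}$.

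For $\phi=1$, we have $r\to\infty$ and $a=(E+o(1))b^2$. The two expressions in (3.11) give
$$1+\xi F\sim(1+E^2)b^2\sim\frac1{2\gamma^2by},\qquad\text{so}\qquad1+\xi F\sim\Big(\frac{1+E^2}{4\gamma^2}\Big)^{1/3}(-\mathrm i\gamma\xi)^{-2/3}.$$
The imaginary part for real $\xi$ carries the factor $\sin(\pi/3)$, and (3.7) gives the stated formula.

For $\phi>1$, put $a=\hat a/y^2$ and $b=\hat b/y$. The system is analytic in $(\hat a,\hat b,y^{-2})$. At $y=\infty$ it reads $\hat a=E\hat b^2$ and $\gamma^{-2}/\hat b=2\phi-2$. This solution is nondegenerate, and by (3.11) ours converges to it. So $\xi F$ is a real power series in $\xi^{-2}$, and the density vanishes near $0$. ∎

## 4 Comparison with Beenakker's formula, and optimality

By uniqueness in Lemma 3.1 and the bounds in its proof, $\rho_{E,\phi}$ is weakly continuous in $\phi>0$. Let $\phi\to0$ with $|E|<2$. Since $\theta$ stays bounded, (3.3) gives $g_{1,2}\to\frac12(\pm E+\mathrm i\sqrt{4-E^2})$. By (3.2) and (3.7), $\rho_{E,\phi}$ converges to the law with density
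$$\rho_{E,0}(\lambda)=\frac1\pi\,\frac{\gamma(1+\gamma^2)}{(1+\gamma^2)^2\lambda+\gamma^2(4-E^2)(1-\lambda)}\sqrt{\frac{4-E^2}{\lambda(1-\lambda)}},$$
which was found in [10]. For $E=0$ and $\gamma=1$ it is the arcsine law. Theorem 1.2(i) now replaces the three successive limits by a single one.

**Corollary 4.1.** *Assume (W) and (H), with $N_1=N_2=N$ and $\gamma_a=\gamma$. Let $N\to\infty$, and let $M=M(N)$ satisfy $N/M\to\phi\in[0,\infty)$. If $\phi=0$, assume $|E|<2$. Then the empirical distribution of the transmission eigenvalues at the real energy $E$ converges weakly to $\rho_{E,\phi}$, almost surely.*

*Proof of optimality in Theorem 1.2(i).* Let $H$ be a GUE matrix, $E=3$, $N_1=N_2=N$ and $\gamma_a=M/N$. Fix $M$ and let $N\to\infty$. Then $\Gamma_j\to1$ and $\boldsymbol\Gamma_j\to1$. The nonzero transmission eigenvalues tend to the images of the eigenvalues of $H$ under $x\mapsto4/((3-x)^2+4)$, and the same map describes the free model. This map is increasing for $x<3$. Hence, on the event $\|H\|<3$,
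$$\liminf_{N\to\infty}\ \sup_\lambda|\mathcal N(\lambda)-\mathcal N_{\mu_{\rm sc}}(\lambda)|\ge M\sup_x|(\mu_H-\mu_{\rm sc})((-\infty,x])| .$$
Claeys, Fahs, Lambert and Webb [7] proved that the right side, divided by $\log M$, tends to $1/\pi$ in probability. Since $n_*=M+2$ here, the claim follows. ∎

In Beenakker's model the transmission eigenvalues form a Jacobi ensemble. Its rigidity is also of logarithmic order [9].

## Appendix A The signature of a sum of independent low-rank matrices

In this appendix and in Section B.1, the constants $C$ and $1/c$ are bounded by a polynomial in $Q$. The only source of this dependence is (A.1).

**Proposition A.1.** *Let $L=A(H)+\sum_aB_a\otimes x_ax_a^*$, with $H$ deterministic, $A(\cdot)$ Hermitian-valued, and the $B_a$ Hermitian and invertible. Let $\mathbf L$ be its free counterpart with $\mu=\mu_H$, and suppose that $\mathbf L$ is injective. Then for $s\ge1$, with probability at least $1-e^{-s}$,*
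$$|\operatorname{sig}L-\operatorname{sig}\mathbf L|\le C(s+\log n_*).$$

### A.1 A martingale lemma

For a vector $x$ with entries as in (W), the Hanson–Wright inequality [18] states that
$$\mathbb P(|x^*Xx-\operatorname{Tr}X|>a)\le C\exp\big(-c\min(a^2/\|X\|_2^2,\ a/\|X\|)\big).\tag{A.1}$$
For complex entries, expand into real and imaginary parts. Bernstein's inequality handles the diagonal terms, and the decoupling argument of [18] handles the others.

Fix a filtration and numbers $t_k>0$. Call an adapted real variable $X_k$ a *step* if $\mathbb E_{k-1}e^{X_k}\le e^{Ct_k}$. Our steps arise as follows. Suppose that $\mathfrak a\ge0$ satisfies $\mathbb P_{k-1}(\mathfrak a>a)\le Ce^{-ca/\sqrt{t_k}}$, and that $\mathfrak m$ is conditionally centred with $|\mathfrak m|\le C\mathfrak a$. Then, for small $t_k$,
$$\mathfrak m+C\min(\mathfrak a,\mathfrak a^2)+Ct_k\quad\text{is a step}.\tag{A.2}$$
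This follows from $e^y\le1+y+y^2e^{|y|}$. For predictable weights $\pi_k\in[0,1]$, Jensen's inequality and the maximal inequality for supermartingales give, with probability at least $1-e^{-s}$,
$$\sum_{i\le k}\pi_iX_i\le s+C\sum_{i\le k}\pi_it_i\quad\text{for all }k.\tag{A.3}$$

For a scalar or a $2\times2$ matrix $e$, we use the smoothed trace norm
$$f(e)=\max_{\|J\|\le1}\big(\Re\operatorname{tr}Je-\tfrac12\|J\|_2^2\big).$$
It is convex and Lipschitz, its gradient is Lipschitz, and $\|e\|_1-1\le f(e)\le\|e\|_1$. If $J$ is the maximizer for $e$, then
$$f(e+\zeta)\le f(e)+\Re\operatorname{tr}J\zeta+C\min(\|\zeta\|,\|\zeta\|^2).\tag{A.4}$$

**Lemma A.2.** *Let $e_k,\Lambda_k$ be adapted for $j\le k\le l$, and let $q_k\ge0$ satisfy $\sum q_k\le C/K$. Suppose that on $\{\|e_{k-1}\|\le cK\}$, outside an event of conditional probability $Ct_ke^{-cK}$, each of*
$$f(e_k)-f(e_{k-1}),\qquad\pm\Im(\Lambda_k-\Lambda_{k-1})$$
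*is at most a step plus $Cq_k\|e_{k-1}\|^2$. Let $s\ge\max(1,\sum t_k)$ and $K\ge C_1s$, with $C_1$ large. Then on $\{\|e_j\|\le s\}$, with conditional probability at least $1-Ce^{-s}$,*
$$\max_k\|e_k\|+|\Im(\Lambda_l-\Lambda_j)|\le Cs .$$

*Proof.* Set the steps equal to zero when $\|e_{k-1}\|>cK$. The exceptional events have total probability at most $Cse^{-cK}\le Ce^{-s}$. Apply (A.3) to the three sequences of steps. If $\|e_i\|_1\le2C_2s$ for all $i<k$, with $C_2$ a suitable constant, then
$$\|e_k\|_1\le C_2s+C(2C_2s)^2/K\le2C_2s\le cK .$$
Induction gives the bound on $e_k$, and summation gives the bound on $\Lambda$. ∎

Finally, for real $x$,
$$\Big|\frac\pi2\operatorname{sgn}x-\frac\pi2-\Im\log(x-\mathrm i)-\Re\frac1{x-\mathrm i}\Big|\le\pi\,\Im\frac1{x-\mathrm i}.\tag{A.5}$$
For $x=\cot\alpha>0$ this is the inequality $\alpha-\sin\alpha\cos\alpha\le\pi\sin^2\alpha$. It lets us recover a signature from a single spectral parameter.

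### A.2 Proof of Proposition A.1

We may assume $s\ge C\log n_*$. Put $K=C_1s$. If $K>M$ there is nothing to prove.

*Step 1: The spectral parameter.* For $y>0$ in $\mathbb C^{2\times2}$, put $v=\Im g(\mathrm iy)$. Then $d\,\Re\Phi(\mathrm iy)=\operatorname{tr}(v\,dy)$. Differentiating along a path of congruences gives
$$\operatorname{Tr}\log(\mathbf L-\mathrm iy)=M\log\det y+\operatorname{Tr}\log(y^{-1/2}\mathbf Ly^{-1/2}-\mathrm i),\tag{A.6}$$
and likewise for $L$. Thus $\Re\Phi(\mathrm iy)\ge M\log\det y$. By monotonicity and the injectivity of $\mathbf L$, also $\Re\Phi(\mathrm iy)\ge-\frac12|\log y_{\min}|-C_{\mathbf L}$, where $y_{\min}$ is the least eigenvalue of $y$. Average these bounds with weights $K/M$ and $1-K/M$. It follows that
$$\Re\Phi(\mathrm iy)-K\log\det y+\operatorname{tr}\log(y+y^{-1})$$
tends to infinity outside compact subsets of $\{y>0\}$. At a minimum, $\|y^{1/2}vy^{1/2}-K\|\le1$.

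Multiply $L$, $\mathbf L$ and $y$ on both sides by $v^{1/2}$. This preserves the signatures and the form of the model. So we may assume that, at $z=\mathrm iy$,
$$\Im g=1,\qquad K-1\le y\le K+1 .$$

*Step 2: The characteristic.* With this fixed $g$, define
$$L^{(k)}=A(H)+\sum_{a\le k}B_a\otimes x_ax_a^*,\qquad\omega_k=z-\sum_{a>k}\theta_a,\qquad Y_k=\Im\omega_k,\qquad G_k=(L^{(k)}-\omega_k)^{-1},$$
$$e_k=Y_k^{1/2}(\langle G_k\rangle-g)Y_k^{1/2},\qquad\Lambda_k=\operatorname{Tr}\log(L^{(k)}-\omega_k)+\sum_{a>k}\big(\ell_a(g)-\operatorname{tr}\theta_ag\big).$$
By Lemma 2.2, $e_0=0$ and $\Lambda_0=\Phi(z)$. Applying (A.5) to $y^{-1/2}Ly^{-1/2}$ and $y^{-1/2}\mathbf Ly^{-1/2}$, and using (A.6), we get
$$|\operatorname{sig}L-\operatorname{sig}\mathbf L|\le C\big(K+\|e_n\|+|\Im(\Lambda_n-\Lambda_0)|\big).$$
It remains to verify the hypotheses of Lemma A.2.

Since $\Im g=1$, each $\theta_k$ is normal and $Y_{k-1}-Y_k=|\theta_k|^2\le1$. Put
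$$t_k=\operatorname{tr}(Y_k^{-1}|\theta_k|^2),\qquad q_k=\operatorname{tr}(Y_k^{-2}|\theta_k|^2).$$
Then $t_k\le C/K$ and $q_k\le Ct_k/K$. Moreover,
$$t_k\le2(\log\det Y_{k-1}-\log\det Y_k),\qquad q_k\le2\operatorname{tr}(Y_k^{-1}-Y_{k-1}^{-1}).$$
We have $Y_0\le K+1+n$. Also $1=\Im\langle G_0\rangle\le MY_0^{-1}$, so $Y_0\le M$. Hence $\sum t_k\le C\log n_*$ and $\sum q_k\le C/K$. The dimensions enter only through this bound on $\sum t_k$.

*Step 3: A priori estimates.* Fix $k$, condition on $x_1,\dots,x_{k-1}$, and assume $\|e_{k-1}\|\le cK$. Drop the index $k$ from $x,\theta,Y,t,q$. Write $\theta=\beta U\beta$, where $\beta=|\theta|^{1/2}$ and $U$ is a unitary commuting with $\beta$. For $\|J\|\le1$, set
$$\tilde G=(L^{(k-1)}-\omega_k)^{-1},\quad Z=Y^{1/2}JY^{1/2},\quad\Xi=\beta\tilde G\beta,\quad R=\beta\tilde GZ\tilde G\beta,\quad\chi=x^*\Xi x-\beta g\beta .$$
Quadratic forms are taken blockwise. Put $\mathring\chi=\chi-\mathbb E\chi$ and $\mathring R=x^*Rx-\langle R\rangle$.

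We use two elementary bounds:
$$\|\beta Y^{-1/2}\|^2\le\sqrt q,\qquad\|\beta X\beta\|_2^2\le\|\beta^2X\|_2\|X\beta^2\|_2\le t\,\|Y^{1/2}X\|_2\|XY^{1/2}\|_2 .$$
The first holds because its left side is the spectral radius of $\beta^2Y^{-1}$.

The Ward identity $\tilde G^*Y\tilde G=\tilde GY\tilde G^*=\Im\tilde G$ holds, and $\|Y^{1/2}\tilde GY^{1/2}\|\le1$. The Ward identity for $G_{k-1}$ gives $\|Y^{1/2}G_{k-1}\|_2\le C$. Since $\tilde G=G_{k-1}+\tilde G\theta G_{k-1}$, we obtain $\|Y^{1/2}\tilde G\|_2=\|\tilde GY^{1/2}\|_2\le C$. Consequently
$$\|\Xi\|\le\sqrt q,\qquad\|\Xi\|_2+\|R\|_2\le C\sqrt t,\qquad\|\langle R\rangle\|\le C.\tag{A.7}$$
Woodbury's formula gives
$$G_{k-1}=\tilde G-\tilde G\beta(U^*+\Xi)^{-1}\beta\tilde G,\qquad G_k=\tilde G-\tilde Gx\beta(U^*+\chi)^{-1}\beta x^*\tilde G.\tag{A.8}$$
The first identity implies
$$\mathbb E\chi=\beta(\langle G_{k-1}\rangle-g)\beta+O(t),\qquad\|\mathbb E\chi\|\le\sqrt q\,\|e_{k-1}\|+Ct\le\tfrac14.\tag{A.9}$$
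By (A.1) and (A.7),
$$\mathbb P(\|\mathring\chi\|>\tfrac14)\le Ce^{-c\sqrt{K/t}}\le Cte^{-cK}.$$
This is the exceptional event, and from now on we work outside it. The variable $\mathfrak a=\|\mathring\chi\|+\sup_J\|\mathring R\|$ has the tail required in (A.2). Since $\|\chi\|\le1/2$,
$$\|\chi\|^2+\|\chi\|\mathfrak a+t\le C\mathfrak r,\qquad\mathfrak r:=\min(\mathfrak a,\mathfrak a^2)+t+q\|e_{k-1}\|^2.\tag{A.10}$$

*Step 4: The increment of $\Lambda$.* By continuation from $\omega=\mathrm i\infty$,
$$\operatorname{Tr}\log(L^{(k)}-\omega_k)-\operatorname{Tr}\log(L^{(k-1)}-\omega_k)=\ell_k(x^*\tilde Gx).$$
Integrate along the segments from $g$ to $x^*\tilde Gx$ and from $\omega_k$ to $\omega_{k-1}$. This gives
$$\Lambda_k-\Lambda_{k-1}=\operatorname{tr}\log(1+U\chi)-\operatorname{Tr}\log(1+U\Xi)+\operatorname{tr}\theta g=\operatorname{tr}U\mathring\chi+O(\mathfrak r).$$
By (A.2), this has the required form.

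*Step 5: The increment of $e$.* By (A.8),
$$\operatorname{tr}Z\langle G_k-G_{k-1}\rangle=\operatorname{Tr}\big[(U^*+\Xi)^{-1}R\big]-\operatorname{tr}\big[(U^*+\chi)^{-1}x^*Rx\big]=\operatorname{tr}U\chi U\langle R\rangle-\operatorname{tr}U\mathring R+O(\mathfrak r).$$
Together with (A.9), this yields $e_k=\hat e+\zeta+O(\mathfrak r)$. Here $\zeta$ is centred, $\|\zeta\|\le C\mathfrak a$, and the predictable matrix $\hat e$ is defined by
$$\operatorname{tr}J\hat e=\operatorname{tr}J'e_{k-1},\qquad J'=Y_{k-1}^{-1/2}Z'Y_{k-1}^{-1/2},\qquad Z'=Z+\theta\langle\tilde GZ\tilde G\rangle\theta .$$

The map $J\mapsto J'$ is almost a contraction. To see this, put $\tilde v=\Im\langle\tilde G\rangle$. For vectors $a,b\in\mathbb C^2$, Cauchy–Schwarz and the Ward identity give
$$|a^*Z'b|^2\le a^*(Y+\theta\tilde v\theta^*)a\cdot b^*(Y+\theta^*\tilde v\theta)b .$$
Now $\beta\tilde v\beta=\beta^2+\Im\mathbb E\chi$ and $\beta^2\le\sqrt q\,Y$. So both matrices on the right are at most $(1+\epsilon)Y_{k-1}$, where $\epsilon=\sqrt q\,\|\mathbb E\chi\|$. Hence $\|J'\|\le1+\epsilon$. Also $\|J'\|_2\le\|J\|_2+Ct$.

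Take $J$ to be the maximizer for $\hat e$, and test $f(e_{k-1})$ with $J'/(1+\epsilon)$. By (A.9),
$$f(\hat e)\le f(e_{k-1})+\epsilon\|e_{k-1}\|_1+Ct\le f(e_{k-1})+Cq\|e_{k-1}\|^2+Ct .$$
By (A.4) and (A.2), $f(e_k)-f(e_{k-1})$ has the required form. Lemma A.2 completes the proof. ∎

## Appendix B Eigenvalue counts for Wigner matrices

**Proposition B.1.** *Assume (H), and put $\mathcal D(x)=M(\mu_H-\mu_{\rm sc})((-\infty,x])$.*

*(i) For $s\ge1$, we have $\sup|\mathcal D|\le C(s+\log M)$ with probability at least $1-e^{-s}$. The constant is polynomial in $Q$.*

*(ii) Let $-\infty\le x<x'\le\infty$ and $s\ge\log(3+M\mu_{\rm sc}([x,x']))$. Then $|\mathcal D(x)-\mathcal D(x')|\le Cs$ with probability at least $1-Ce^{-s}$, where $C=C(Q)$.*

### B.1 Adding a row and a column

Let $m$ be the Stieltjes transform of $\mu_{\rm sc}$ at $z\in\mathbb C_+$, so that $z=-m-1/m$. We assume $|m|\ge1/4$, which holds for $|z|\le3$. Let $H_k$ be the upper left $k\times k$ minor of $H$. Put
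$$v=\Im m,\qquad\omega_k=-\frac1m-\frac{km}M,\qquad y_k=\Im\omega_k,\qquad d_k=1-\frac{k|m|^2}M,$$
$$Y_k=Mvy_k=\frac{Mv^2d_k}{|m|^2},\qquad t_k=\frac{v^2}{Y_k}=\frac{d_{k-1}-d_k}{d_k},\qquad q_k=\frac{t_k}{Y_k}.$$
Then $Y_{k-1}=Y_k+v^2$, $Y_0\le M$ and $t_k\ge1/(16M)$. If $Y_l\ge1$, the sums over $j<k\le l$ satisfy $\sum t_k\le2\log(Y_j/Y_l)$ and $\sum q_k\le2/Y_l$. With $G_k=(H_k-\omega_k)^{-1}$, define
$$e_k=y_k(\operatorname{Tr}G_k-km),\qquad\Lambda_k=\operatorname{Tr}\log(H_k-\omega_k)+k\log m-\frac{k^2m^2}{2M}.$$
Both vanish for $k=0$, and $\Lambda_M=\int\log(x-z)\,d\mathcal D(x)$. So (A.5) gives
$$|\pi\mathcal D(\Re z)+\Im\Lambda_M|\le C(Y_M+|e_M|).\tag{B.1}$$

Fix $k$, condition on $H_{k-1}$, and assume $Y_k\ge C$ and $|e_{k-1}|\le cY_k$. Let $x$ consist of the entries of $\sqrt M\,H$ above the diagonal in column $k$. Put
$$\tilde G=(H_{k-1}-\omega_k)^{-1},\qquad\Xi=\frac mM\tilde G,\qquad R=\frac{my_k}M\tilde G^2,\qquad\chi=x^*\Xi x-mH_{kk}-\frac{km^2}M .$$
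Define two predictable quantities:
$$\varphi_k=\frac1{t_k}\Big(\frac{m^2}M+\operatorname{Tr}\Xi^2\Big),\qquad\alpha_k=\min\Big(1,\ v+\frac{\|\Im\Xi\|_2}{\sqrt{t_k}}+\frac{1+|e_{k-1}|}{\sqrt{Y_k}}\Big).$$

**Lemma B.2.** *With $\delta_k=(1+|e_{k-1}|)/Y_k$, we have*
$$|\varphi_k|\le1+C\delta_k,\qquad2\|\Im\Xi\|_2^2\le t_k(1-\Re\varphi_k+C\delta_k).\tag{B.2}$$
*There are steps $X_k,X_k^\pm$ such that, outside an event of conditional probability $Ct_ke^{-cY_k}$,*
$$f(e_k)\le f\Big(\frac{1+t_k\varphi_k}{1+t_k}e_{k-1}\Big)+\alpha_kX_k+Cq_k|e_{k-1}|^2,\qquad\pm\Im(\Lambda_k-\Lambda_{k-1})\le\alpha_kX_k^\pm+Cq_k|e_{k-1}|^2 .$$

*Proof.* Drop the index $k$ from $t,q,\alpha,\varphi$. As in (A.7), the Ward identity gives $\|\Xi\|\le\sqrt q$ and $\|\Xi\|_2\le C\sqrt t$. Since $G_{k-1}=\tilde G(1-\Xi)^{-1}$,
$$\mathbb E\chi=\frac{m\,e_{k-1}}{My_{k-1}}+O(t),\qquad|\mathbb E\chi|\le Cv\delta_k .$$
The Ward identity and $y_k+kv/M=v/|m|^2$ now give $|m|^2/M+\|\Xi\|_2^2=t(1+O(\delta_k))$. This implies (B.2).

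The matrix $\tilde G$ is normal and $y_k|\tilde G|^2=\Im\tilde G$. Hence
$$\|R\|_2\le C(\|\Im\Xi\|_2+v\|\Xi\|_2)\le C\alpha\sqrt t .$$
With $\mathring\chi$ and $\mathring R$ centred as before, $\mathfrak a=|\mathring\chi|+(|\Im\mathring\chi|+|\mathring R|)/\alpha$ has the tail required in (A.2). The exceptional event is again $\{|\mathring\chi|>1/4\}$. Outside it, (A.10) holds.

Put $b=my_k+\operatorname{Tr}R=v\varphi/m$, so that $|b|\le C\alpha$. Schur's formula gives
$$e_k-\frac{e_{k-1}}{1+t}=\frac{b+\mathring R}{1-\chi}-my_k-\operatorname{Tr}R(1-\Xi)^{-1}=b\chi+\mathring R+O(\alpha\mathfrak r).$$
Therefore $e_k=\frac{1+t\varphi}{1+t}e_{k-1}+b\mathring\chi+\mathring R+O(\alpha\mathfrak r)$. Now use (A.4) and (A.2).

Schur's formula also gives
$$\Lambda_k-\Lambda_{k-1}=\log(1-\chi)-\operatorname{Tr}\log(1-\Xi)-\frac{2k-1}{2M}m^2 .$$
For $|\zeta|\le1/2$ we have $|\Im(\log(1-\zeta)+\zeta)|\le C|\zeta||\Im\zeta|$. So the imaginary part of the increment is
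$$-\Im\mathring\chi+O\big(|\chi||\Im\chi|+\|\Xi\|_2\|\Im\Xi\|_2+v/M\big)=-\Im\mathring\chi+O(\alpha\mathfrak r).$$
Here we used that $|\mathbb E\chi|\le C\alpha\sqrt t$ when $\alpha<1$. Apply (A.2) again. ∎

By (B.2), Lemma A.2 applies on any range of indices where $Y_k\ge K$.

*Proof of Proposition B.1(i).* Let $K=C(s+\log M)$ with $C$ large. We may assume $K\le cM$. For $x\in[-2,2]$, choose $z=x+\mathrm i\eta$ with $\eta\le1$ and $Y_M=K$. Lemma A.2 and (B.1) bound $|\mathcal D(x)|$. Take a union bound over the $M+1$ quantiles of $\mu_{\rm sc}$ and use monotonicity. ∎

### B.2 Removing the dependence on $M$

**Lemma B.3.** *If $s\ge1$ and $Y_M\ge Cs$, then with probability at least $1-Ce^{-s}$,*
$$|e_M|\le Cs,\qquad|\Im\Lambda_M|\le C\big(s+\log(2+Mv^3)\big).$$

*Proof.* Let $A_0$ be a large constant. We use induction on $M$. The hypothesis is that
$$\mathbb P\big(|e_M|>Y_M^{1/4}\big)\le A_0/Y_M\tag{B.3}$$
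holds in all smaller dimensions, for all ensembles satisfying (H) and all $z$ with $|m|\ge1/4$.

From it we prove the lemma for $s\ge\log A_0$, with constants independent of $A_0$. This closes the induction. Indeed, (B.3) is trivial if $Y_M\le A_0$, in particular if $M\le A_0$. Otherwise it follows by taking $s=2\log Y_M$. Once $A_0$ is fixed, enlarging the constants removes the restriction on $s$.

If $Y_0/Y_M\le e^{20s}$, Lemma A.2 applies directly. Otherwise $|m|>0.9$. Let $j=\lceil M/2\rceil$, and let $l>j$ be the last index with $Y_l\ge e^{16s}$. On $[0,j]$ and on $[l,M]$ we have $\sum t_k\le Cs$, so Lemma A.2 handles these ranges. It remains to pass from $j$ to $l$, starting with $|e_j|\le Cs$.

*Step 1: An a priori bound.* The matrix $\sqrt{M/k}\,H_k$ satisfies (H) in dimension $k$. With the parameter $\sqrt{k/M}\,m$ in place of $m$, its final values of $e$ and $Y$ are $e_k$ and $kY_k/M$. So (B.3) gives $\mathbb P(|e_k|>Y_k^{1/4})\le2A_0/Y_k$ for $j\le k<M$.

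Split $[j,l]$ into ranges on which $Y_k$ drops by a factor between $2$ and $3$, the last one possibly shorter. On each range, starting at an index $i$, apply Lemma A.2 with parameter $CY_i^{1/4}$. With probability at least $1-Ce^{-s}$,
$$|e_k|\le CY_k^{1/4}\qquad(j\le k\le l).\tag{B.4}$$

*Step 2: The coefficient $\varphi_k$.* The Stieltjes transform $S$ of any positive measure satisfies, for $y=\Im\omega$ and $\epsilon>0$,
$$\Big|S'(\omega)-\frac{S(\omega+\mathrm i\epsilon y)-S(\omega)}{\mathrm i\epsilon y}\Big|\le\epsilon\,\frac{\Im S(\omega)}y .$$
Apply this to $H_{k-1}$ and to its semicircle law, with $\omega=\omega_{k-1}$ and $\epsilon=Y_k^{-3/8}$. Use (B.3) at both points; after rescaling they lie in $\{|z|\le3\}$. Replacing $G_{k-1}$ by $\tilde G$, and $k-1$ by $k$, changes $\varphi_k$ and its semicircle value by $O(1/Y_k)$. Thus, with probability at least $1-CA_0/Y_k$,
$$\epsilon_k:=|\varphi_k-\varphi_k^*|+Y_k^{-3/8}\le CY_k^{-3/8},\qquad\varphi_k^*=\frac{m^2}{t_k(M-km^2)}=\frac{d_k}{\bar m/m-1+d_k}.$$
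On the event (B.4) we always have $\epsilon_k\le C$, by (B.2). Consider
$$\sum_{j<k\le l}t_k\big(\sqrt{\epsilon_k}+\epsilon_kY_k^{1/4}\big).$$
Its expectation on that event is at most $C\sum t_k(Y_k^{-1/8}+A_0Y_k^{-3/4})\le Ce^{-2s}$. By Markov's inequality, we may assume that the sum is at most $1$.

*Step 3: Contraction.* Put $\varsigma=v^2/|m|^2$ and $\alpha_k^*=v/(v+d_k)$. A direct calculation gives
$$|\varphi_k^*|\le1,\qquad1-\Re\varphi_k^*=\frac{2\varsigma(2-d_k)}{d_k^2+4(1-d_k)\varsigma}\asymp(\alpha_k^*)^2 .$$
By (B.2) and (B.4), $\alpha_k\le C(\alpha_k^*+\sqrt{\epsilon_k})$. Since $f(ae)\le|a|f(e)$ for $|a|\le1$, Lemma B.2 gives
$$f(e_k)\le\big(1-ct_k(\alpha_k^*)^2\big)f(e_{k-1})+\alpha_kX_k+Ct_k\epsilon_kY_k^{1/4}.$$
The exceptional events have total probability at most $Ce^{-s}$.

Iterate this inequality, and use (A.3) with the weights $\pi_k\alpha_k$, where $\pi_k=\prod_{k<i\le l}(1-ct_i(\alpha_i^*)^2)$. For $\Lambda$, use the weights $\alpha_k$. We obtain
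$$f(e_l)\le Cs+C\sum\pi_k\alpha_k^*t_k,\qquad|\Im(\Lambda_l-\Lambda_j)|\le Cs+C\sum\alpha_k^*t_k .$$
The indices with $d_k\ge v$ contribute at most $\sum vt_k/d_k\le C$ to both sums. For the other indices $\alpha_k^*\ge1/2$. Their contribution to the first sum is bounded by telescoping. Their contribution to the second is at most $C\log(2+v/d_M)\le C\log(2+Mv^3)$. ∎

### B.3 Proof of Proposition B.1(ii)

Let $K=C_3s$ with $C_3$ large. We may assume $K\le cM$. Put $\varrho(x)=\sqrt{(4-x^2)_+}$. Recall that $v\asymp\varrho(x)+\sqrt\eta$ for $z=x+\mathrm i\eta$ with $|x|\le2$ and $\eta\le1$. Choose $\eta$ with $Y_M=K$. Lemma B.3 and (B.1) give, with probability at least $1-Ce^{-s}$,
$$|\mathcal D(x)|\le C\big(s+\log(2+M\varrho(x)^3)\big).$$
For $|x|>2$ the same bound follows by monotonicity.

Now $\varrho(x)^3\asymp\mu_{\rm sc}([|x|,\infty))$ and $M\mu_{\rm sc}([x,x'])\le e^s$. So we are done if $M\varrho^3\le C_4e^{10s}$ somewhere on $[x,x']$, where $C_4$ is a constant much larger than $C_3$.

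Otherwise $\varrho\asymp\varrho(x)$ on $[x,x']$, and $x'-x\le Ce^s/(M\varrho(x))$. Put
$$\eta=\frac K{M\varrho(x)},\qquad j=M-\Big\lceil\frac{Ke^s}{\varrho(x)^2}\Big\rceil\ge\frac M2,$$
and let $z$ run over $[x,x']+\mathrm i\eta$. Then $v\asymp\varrho(x)$, $Y_M\asymp K$ and $Y_j\asymp Ke^s$. Since $|m'(z)|\le C/v$, we have $|d\omega_j/dz|\le C$. Thus the curve $\omega_j(z)$ has length at most $Cy_j$. Direct differentiation gives
$$d\Lambda_j=-\frac{e_j}{y_j}\,d\omega_j .$$

Apply Lemma B.3 to $H_j$, with $2s$ in place of $s$. At each point of the segment, $|e_j|\le Cs$ with probability at least $1-Ce^{-2s}$. By Fubini's theorem and Markov's inequality, with probability at least $1-Ce^{-s}$ this bound holds at both endpoints and outside a fraction $e^{-s}$ of the segment.

The bound at one endpoint also gives $|e_j|\le CY_j\le Cse^s$ on the whole segment. Indeed, by the Ward identity, $\operatorname{Tr}G_j$ and $jm$ have $\omega_j$-derivatives of size $O(Mv/y_j)$ along the curve. Integrating $d\Lambda_j$, we obtain
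$$|\Lambda_j(x+\mathrm i\eta)-\Lambda_j(x'+\mathrm i\eta)|\le Cs .$$
Finally, $\sum_{k>j}t_k\le Cs$. Apply Lemma A.2 from $j$ to $M$ at both endpoints, and then (B.1). ∎
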